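\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{esint}
\usepackage{mathtools}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dx}{\,\mathrm{d}x}

\title[Non-divergence equations with Muckenhoupt coefficients]{Harnack inequality and power-type Hessian estimates for non-divergence equations with Muckenhoupt coefficients}
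\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Krylov--Safonov theorem for equations $a_{ij}D_{ij}u=f$ whose coefficients are measurable and have unbounded ellipticity ratio. The only hypothesis is of Muckenhoupt type: on each ellipsoid, the product of the ellipticity ratios, measured against a suitable constant matrix, has bounded mean. From it we construct an intrinsic geometry and obtain a scale-invariant Harnack inequality, H\"older continuity, and a power-type $W^{2,\varepsilon}$ estimate. When the Muckenhoupt constant is close to one, we also obtain Calder\'on--Zygmund estimates. Two counterexamples show that the exponent in the hypothesis cannot be lowered, and that ellipsoids cannot be replaced by balls.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-introduction}
Three estimates form the core of the regularity theory for uniformly elliptic equations in non-divergence form. The Harnack inequality of Krylov--Safonov~\cite{KS80} gives H\"older continuity. The $W^{2,\varepsilon}$ estimate of Lin~\cite{Lin86} bounds a small power of the Hessian. The Calder\'on--Zygmund estimates of Caffarelli~\cite{Caf89} and Chiarenza--Frasca--Longo~\cite{CFL91} bound large powers when the coefficients oscillate little. Each of them is proved by repeating one estimate at every scale; see \cite{CC95,GT01}.

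In divergence form, there are two classical ways to relax uniform ellipticity. Integrability conditions, as in Trudinger~\cite{Tru71} and Bella--Sch\"affner~\cite{BS21}, give a Harnack inequality whose constant may deteriorate at small scales. The Muckenhoupt condition of Fabes--Kenig--Serapioni~\cite{FKS82} is preserved by scaling and gives H\"older continuity. In that theory the coefficient matrix is comparable to a scalar weight. Such a weight can be divided out of an elliptic equation in non-divergence form, so an analogue for these equations has to allow an \emph{unbounded ellipticity ratio}.\medskip

The goal of this paper is to find such an analogue and to recover all three estimates under it. We consider
\begin{equation}\label{eq-main}
    Lu\coloneqq\tr(a(x)D^2u)=f,
\end{equation}
where $n\geq2$ and $a$ is a measurable field of symmetric $n\times n$ matrices on $\R^n$ that is positive definite almost everywhere. Solutions and supersolutions are understood in the strong sense: $u\in W^{2,n}_{\mathrm{loc}}$, and the equation or inequality holds almost everywhere.

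Let us recall what is known for \eqref{eq-main}. Suppose first that $\lambda(x)I\leq a(x)\leq I$ with $\lambda^{-1}\in L^p$. Armstrong--Smart~\cite{AS14} proved a decay of oscillation at unit scale for $p\geq n$. Bowman~\cite{Bow26} extended it to $p>n-1$ for homogeneous equations and proved a Harnack inequality for large $p$; he also pointed out that these results give no H\"older modulus at small scales. Kim--Lee~\cite{KL26}, whose paper is our starting point, proved a logarithmic Hessian estimate for $p>n-1$. They showed that no power-type estimate for supersolutions follows from this assumption.

Scale-invariant estimates with unbounded ellipticity ratio are known when the operator comes with a geometry of its own. The main examples are the linearized Monge--Amp\`ere equation, treated by Caffarelli--Guti\'errez~\cite{CG97} and Guti\'errez--Tournier~\cite{GT06}, and Grushin-type operators~\cite{Mon14,Mal18}. The Muckenhoupt conditions in \cite{CFP24}, for parabolic equations in non-divergence form, and in \cite{BDGP22}, for matrix weights in divergence form, keep the ellipticity ratio bounded. To our knowledge, no scale-invariant theory for \eqref{eq-main} with unbounded ratio was available under a condition on averages of $a$ alone.

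\subsection{Main results}
For positive definite matrices $S$ and $T$, let $\mu_1\leq\dots\leq\mu_n$ be the eigenvalues of $S^{-1}T$, and set
\begin{equation*}
    \K(S,T)\coloneqq\prod_{i=1}^n\frac{\mu_n}{\mu_i}\geq1.
\end{equation*}
This is the product of the ellipticity ratios of $T$ in coordinates in which $S=I$.

\begin{definition}\label{def-class}
Let $\Gamma\geq1$. We write $a\in\A(\Gamma)$ if for every ellipsoid $E\subset\R^n$ there is a constant positive definite matrix $S_E$ such that
\begin{equation}\label{eq-class}
    \fint_E\K(S_E,a(x))\dx\leq\Gamma.
\end{equation}
We call $a\in\A(\Gamma)$ \emph{normalized} if $\det a=1$ a.e. and $\fint_{B_1}\K(I,a)\dx\leq\Gamma$.
\end{definition}

Normalization is no restriction: we can divide the equation by $(\det a)^{1/n}$ and enlarge $\Gamma$. If $\lambda I\leq a\leq I$, then $\K(I,a)\leq\lambda^{-(n-1)}$. Thus \eqref{eq-class} is an affine invariant form of the critical integrability $\lambda^{-1}\in L^{n-1}$ in \cite{Bow26,KL26}. For $a=\diag(w,1)$ in the plane, it says exactly that $w$ is an $A_2$ weight with respect to ellipses.

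\begin{theorem}[H\"older estimate and Harnack inequality]\label{thm-harnack}
Let $a\in\A(\Gamma)$ be normalized, let $f\in L^n(B_4)$, and let $u\in W^{2,n}_{\mathrm{loc}}(B_4)$ solve $Lu=f$ in $B_4$. There exist $\alpha\in(0,1)$ and $C>0$, depending only on $n$ and $\Gamma$, such that
\begin{equation*}
    \|u\|_{C^{0,\alpha}(B_1)}\leq C\left(\|u\|_{L^\infty(B_4)}+\|f\|_{L^n(B_4)}\right).
\end{equation*}
If $u\geq0$, then
\begin{equation*}
    \sup_{B_{1/2}}u\leq C\Big(\inf_{B_{1/2}}u+\|f\|_{L^n(B_4)}\Big).
\end{equation*}
\end{theorem}

The Harnack inequality holds at every scale, on ellipsoids determined by the coefficients. Here and below, $\kappa E$ is the dilate of $E$ about its center.

\begin{corollary}\label{cor-intrinsic}
Let $a\in\A(\Gamma)$ and $\det a=1$. For every $x\in\R^n$ and $r>0$ there is an ellipsoid $E=E_r(x)$, with center $x$ and $|E|=|B_r|$, such that every nonnegative solution of $Lu=f$ in $4E$ satisfies
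\begin{equation*}
    \sup_{\frac12E}u\leq C(n,\Gamma)\Big(\inf_{\frac12E}u+r\|f\|_{L^n(4E)}\Big).
\end{equation*}
\end{corollary}

Our second result replaces the logarithm in the estimate of Kim--Lee by a power. As in \cite{KL26}, let $\underline{\Theta}_u(x;\Omega)$ be the infimum of all $t\geq0$ for which there is $\xi\in\R^n$ with
\begin{equation*}
    u(y)\geq u(x)+\xi\cdot(y-x)-\frac t2|y-x|^2\quad\text{for all $y\in\Omega$}.
\end{equation*}

\begin{theorem}[Power-type Hessian estimate]\label{thm-hessian}
Let $a\in\A(\Gamma)$ be normalized, let $f^+\in L^n(B_4)$, and let $u\in W^{2,n}_{\mathrm{loc}}(B_4)\cap L^\infty(B_4)$ satisfy $Lu\leq f$ in $B_4$. There exist $\varepsilon>0$ and $C>0$, depending only on $n$ and $\Gamma$, such that for all $t>0$
\begin{equation*}
    |\{x\in B_1:\underline{\Theta}_u(x;B_4)>t\}|\leq C\left(\frac{\|u\|_{L^\infty(B_4)}+\|f^+\|_{L^n(B_4)}}{t}\right)^{\varepsilon}.
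\end{equation*}
In particular, if $Lu=f$, then $\|D^2u\|_{L^{\varepsilon/2}(B_1)}\leq C(\|u\|_{L^\infty(B_4)}+\|f\|_{L^n(B_4)})$.
\end{theorem}

When $\Gamma$ is close to one, we obtain large powers as well. The ellipticity ratio may still be unbounded.

\begin{theorem}[Calder\'on--Zygmund estimate]\label{thm-cz}
For $1<p<\infty$ there exist $\delta>0$ and $C>0$, depending only on $n$ and $p$, such that if $a\in\A(1+\delta)$ and $\det a=1$, then
\begin{equation*}
    \|a^{1/2}D^2u\,a^{1/2}\|_{L^p(\R^n)}\leq C\|Lu\|_{L^p(\R^n)}\quad\text{for all $u\in C^2_c(\R^n)$}.
\end{equation*}
\end{theorem}

We outline the proofs. The operator $L$ is close to isotropic on an ellipsoid $E$ only if the shape of $E$ matches $S_E$, and $S_E$ depends in turn on $E$. Finding such ellipsoids is therefore a fixed point problem. The key observation is Lemma~\ref{lem-key}: shrinking an ellipsoid by a factor $s$, in any number of directions, changes $S_E$ by a factor of at most $C/s$. The shape of an ellipsoid is the square root of its matrix, so the map $E\mapsto S_E$ is a contraction up to constants. This yields the ellipsoids $E_r(x)$ together with their engulfing property.

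The analytic input is a single measure estimate, Lemma~\ref{lem-measure}. It uses sliding paraboloids as in Cabr\'e~\cite{Cab97} and Savin~\cite{Sav07}, and an idea of Armstrong--Smart~\cite{AS14}: a steep test function can touch a supersolution far from its center only where the ellipticity is poor. The covering arguments follow the scheme of \cite{CC95}; for abstract versions see \cite{DGL08}, and for geometries generated by ellipsoids see \cite{BLW21}. For Theorem~\ref{thm-cz} we use the sharp function method, as in Krylov~\cite{Kry07}.

\subsection{Sharpness of the hypothesis}
Neither feature of \eqref{eq-class} can be dropped. If $\K$ is replaced by $\K^\theta$ with $\theta<1$, the Harnack inequality fails in every dimension; see Proposition~\ref{prop-exponent}. If \eqref{eq-class} is required only on Euclidean balls, as in the theory of Fabes--Kenig--Serapioni, then bounded solutions in dimension five have no uniform modulus of continuity; see Proposition~\ref{prop-balls}. We do not treat the condition on balls in lower dimensions.

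\subsection{Examples}
The class $\bigcup_\Gamma\A(\Gamma)$ is stable under bounded measurable perturbations. It contains
\begin{equation*}
    \diag\left(|P_1|^{\gamma_1},\dots,|P_n|^{\gamma_n}\right),\qquad\gamma_i\geq0,\quad\sum_i\gamma_i\deg P_i<1,
\end{equation*}
for arbitrary nonzero polynomials $P_i$, with a constant that does not depend on their coefficients. In particular, it contains the Grushin-type operators in the range studied in \cite{KL26}. It does not contain Grushin-type operators with large exponents, so our results complement \cite{CG97,Mon14,Mal18} and do not include them.

\subsection{Organization of the paper}
Section~\ref{sec-preliminaries} constructs the intrinsic ellipsoids and proves the measure estimate. Theorem~\ref{thm-harnack} and Corollary~\ref{cor-intrinsic} are proved in Section~\ref{sec-harnack}, and Theorems~\ref{thm-hessian} and~\ref{thm-cz} in Section~\ref{sec-hessian}. Section~\ref{sec-counterexample} contains the two counterexamples. Section~\ref{sec-examples} treats the examples and the approximation by smooth coefficients.

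\section{Preliminaries}\label{sec-preliminaries}
In Sections~\ref{sec-preliminaries}--\ref{sec-hessian} we assume that $a\in\A(\Gamma)$ and $\det a=1$, and we choose the matrices $S_E$ with $\det S_E=1$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$ and $\Gamma$. For a matrix, $\|\cdot\|$ is the operator norm and $|\cdot|$ the Frobenius norm.

Let $\varkappa(S,T)=\mu_n/\mu_1$; this quantity is symmetric in $S$ and $T$. Both $\K$ and $\varkappa$ are unchanged if either argument is multiplied by a positive scalar, or if the same congruence is applied to both. Since $\mu_n=\max_{\xi\neq0}(T\xi\cdot\xi)/(S\xi\cdot\xi)$, we have
\begin{equation}\label{eq-algebra}
    \K(S,U)\leq\K(S,T)\K(T,U),\qquad\varkappa\leq\K\leq\varkappa^{n-1},\qquad\K(T,S)\leq\K(S,T)^{n-1}.
\end{equation}
The first inequality also holds for $\varkappa$.

All ellipsoids are open. Each one has a unique representation
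\begin{equation*}
    E=x_E+D_E,\qquad D_E=r_EQ_E^{1/2}B_1,\qquad\det Q_E=1,
\end{equation*}
with $Q_E$ positive definite. We call $r_E$ the \emph{radius} and $Q_E$ the \emph{shape} of $E$. The \emph{coordinates of $E$} are given by $x=x_E+r_EQ_E^{1/2}z$. In these coordinates $E$ becomes $B_1$, and \eqref{eq-main} has the coefficients $\tilde a=Q_E^{-1/2}aQ_E^{-1/2}\in\A(\Gamma)$ and the right-hand side $\tilde f=r_E^2f$. Note that
\begin{equation}\label{eq-scaling}
    \|\tilde f\|_{L^n(B_4)}=r_E\|f\|_{L^n(4E)}.
\end{equation}

\begin{lemma}\label{lem-basic}
There exists $q=q(n,\Gamma)>1$ such that, for every ellipsoid $E$ and every positive definite $S$:
\begin{enumerate}[(i)]
    \item $c\,\K(S,S_E)\leq\fint_E\K(S,a)\dx\leq\Gamma\,\K(S,S_E)$;
    \item $\K(S_E,S_{E'})\leq C|E|/|E'|$ for every ellipsoid $E'\subset E$;
    \item $\left(\fint_{4E}\K(S,a)^q\dx\right)^{1/q}\leq C\fint_E\K(S,a)\dx$.
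\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (i) follows from \eqref{eq-algebra}. On at least half of $E$ we have $\K(S_E,a)\leq2\Gamma$, and there $\K(S,S_E)\leq(2\Gamma)^{n-1}\K(S,a)$. Integration gives the lower bound. For (ii), apply the lower bound on $E'$ with $S=S_E$.

For (iii), we work in the coordinates of $E$ and put $w=\K(S,a)$. Let $Q$ be a cube and $B$ its circumscribed ball. On at least half of $Q$ we have $\K(S_B,a)\leq C$, and at each such point $x$,
\begin{equation*}
    \fint_Qw\leq C\K(S,S_B)\leq Cw(x).
\end{equation*}
Hence $w$ is an $A_\infty$ weight with constants depending only on $n$ and $\Gamma$. Such a weight is doubling and satisfies a reverse H\"older inequality~\cite{CF74}.
\end{proof}

The next lemma improves (ii) by replacing a ratio of volumes with a ratio of lengths. This is where thin ellipsoids are needed.

\begin{lemma}\label{lem-key}
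Let $E'\subset E$ be ellipsoids, and suppose that $sD_E\subset D_{E'}$ for some $s\in(0,1]$. Then
\begin{equation*}
    \K(S_E,S_{E'})\leq\frac Cs.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $E=B_1$. For $v\in B_1$, let $\nu_v$ be the distribution of the point $z+\tau v$, where $z$ and $\tau$ are independent and uniformly distributed in $E'$ and $[1/2,1]$.

Choose affine coordinates in which $E'$ is the unit ball and the vector $v$ equals $le_1$. Then $0\leq l\leq1/s$. Let $T_v$ be the ellipsoid concentric with $E'$ that has semiaxes $2(1+l),2,\dots,2$ in these coordinates. It contains $E'+[0,1]v$, and
\begin{equation*}
    |T_v|=2^n(1+l)|E'|\leq2^{n+1}|E'|/s.
\end{equation*}
The density of $\nu_v$ is at most $\min\{1,4/l\}/|E'|\leq C/|T_v|$. Therefore
\begin{equation*}
    \int\K(S_{T_v},a)\,\mathrm{d}\nu_v\leq C\quad\text{for every $v\in B_1$}.
\end{equation*}
We return to the original coordinates. The average of $\nu_v$ over $v\in B_1$ is concentrated on $B_2$ and has density at most $2^n/|B_1|$. Hence we can fix $v$ such that $\int\K(S_{B_2},a)\,\mathrm{d}\nu_v\leq C$. There is then a point at which both $\K(S_{T_v},a)$ and $\K(S_{B_2},a)$ are at most $C$, and so $\K(S_{B_2},S_{T_v})\leq C$. By \eqref{eq-algebra} and Lemma~\ref{lem-basic}(ii),
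\begin{equation*}
    \K(S_{B_1},S_{E'})\leq\K(S_{B_1},S_{B_2})\,\K(S_{B_2},S_{T_v})\,\K(S_{T_v},S_{E'})\leq C\frac{|T_v|}{|E'|}\leq\frac Cs.\qedhere
\end{equation*}
\end{proof}

Given a constant $\Gamma_1\geq\Gamma$, we call an ellipsoid $E$ \emph{adapted} if
\begin{equation*}
    \fint_E\K(Q_E,a)\dx\leq\Gamma_1.
\end{equation*}
This notion is invariant under affine changes of variables. If $a$ is normalized, then $B_1$ is adapted.

\begin{proposition}[Intrinsic ellipsoids]\label{prop-geometry}
There exists $\Gamma_1=\Gamma_1(n,\Gamma)$ with the following properties.
\begin{enumerate}[(i)]
    \item For every $x\in\R^n$ and $r>0$ there is an adapted ellipsoid $E_r(x)$ with center $x$ and radius $r$.
    \item Let $E$ and $E'$ be adapted, with $4E\cap4E'\neq\varnothing$ and $t=r_{E'}/r_E\leq2$. Let $s_1\leq\dots\leq s_n$ be the semiaxes of $E'$ in the coordinates of $E$. Then
    \begin{equation}\label{eq-shape}
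        s_n^2\leq Cs_1\quad\text{and}\quad ct^2D_E\subset D_{E'}\subset C\sqrt t\,D_E.
    \end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ and $E'$ be any two ellipsoids with $4E\cap4E'\neq\varnothing$, and define $s_i$ as in (ii). Then $(s_n/s_1)^2=\varkappa(Q_E,Q_{E'})$. In the coordinates of $E$, let $D^*$ be the centered ellipsoid with the same axes as $D_{E'}$ and semiaxes $\max\{1,s_i\}$. Both $E$ and $E'$ lie in $x_E+9D^*$. Moreover, $D_E\supset D^*/\max\{1,s_n\}$ and $D_{E'}\supset\min\{1,s_1\}D^*$. Two applications of Lemma~\ref{lem-key} give
\begin{equation}\label{eq-contraction}
    \varkappa(S_E,S_{E'})\leq C_0\,\frac{\max\{1,s_n\}}{\min\{1,s_1\}},
\end{equation}
where $C_0=C_0(n,\Gamma)\geq1$.

(i) Fix $x$ and $r$. For $Q$ of determinant one, let $\Phi(Q)=S_E$, where $E=x+rQ^{1/2}B_1$. For two such ellipsoids we have $s_1\leq1\leq s_n$, so \eqref{eq-contraction} reads
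\begin{equation*}
    \varkappa(\Phi(Q),\Phi(Q'))\leq C_0\,\varkappa(Q,Q')^{1/2}.
\end{equation*}
Set $Q_0=I$ and $Q_{j+1}=\Phi(Q_j)$. Then $\varkappa(Q_j,Q_{j+1})\leq2C_0^2$ for large $j$. By Lemma~\ref{lem-basic}(i), the ellipsoid with shape $Q_j$ is adapted if we take $\Gamma_1=(2C_0^2)^{n-1}\Gamma$.

(ii) By Lemma~\ref{lem-basic}(i), $\varkappa(Q_E,S_E)\leq C$ and $\varkappa(Q_{E'},S_{E'})\leq C$. Since $\prod_is_i=t^n$, we have $s_1\leq t\leq s_n$, and in particular $s_1\leq2$. Hence \eqref{eq-contraction} gives $s_n^2\leq Cs_1\max\{1,s_n\}$. This implies first $s_n\leq C$ and then $s_n^2\leq Cs_1$. It follows that $s_n\leq C\sqrt t$ and $s_1\geq ct^2$.
\end{proof}

We record three consequences of \eqref{eq-shape}.

\emph{Engulfing.} There is $\Lambda=\Lambda(n,\Gamma)\geq1$ such that, if $E$ and $E'$ are adapted and intersect, then
\begin{equation}\label{eq-engulf}
    4E\cup E'\subset E_r(x)\quad\text{whenever $x\in E$ and $r\geq\Lambda\max\{r_E,r_{E'}\}$}.
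\end{equation}
Indeed, write $E_r(x)=x+D$. For large $\Lambda$ we have $D_E\subset D/5$, so $4E\subset x+D$ and $E\subset x+2D/5$. Thus $E'$ meets $E_r(x)$, so $D_{E'}\subset D/5$ and $E'\subset x+4D/5$.

\emph{Covering.} If $E$ and $E'$ are adapted and intersect, and $r_{E'}\leq2r_E$, then $E'\subset CE$. Hence the usual proof of Vitali's lemma applies: every family of adapted ellipsoids with bounded radii has a disjoint subfamily $\{E_j\}$ such that the sets $CE_j$ cover its union. Consequently the maximal operator
\begin{equation*}
    \mathcal Mg(x)\coloneqq\sup\left\{\fint_E|g|:E\text{ adapted},\ x\in E\right\}
\end{equation*}
is of weak type $(1,1)$ and is bounded on $L^p$ for $p>1$.

\emph{Comparison with balls.} If $B_1$ is adapted, then
\begin{equation}\label{eq-balls}
    B_{cr^2}(x)\subset E_r(x)\subset B_{C\sqrt r}(x)\quad\text{for $x\in\overline B_4$ and $r\leq1$}.
\end{equation}

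We close this section with the measure estimate. It localizes the contact points in a prescribed small ball, so no separate barrier argument will be needed.

\begin{lemma}[Measure estimate]\label{lem-measure}
Suppose that $B_1$ is adapted, and let $\rho\in(0,1)$. There exist $M>1$ and $\delta>0$, depending only on $n$, $\Gamma$ and $\rho$, with the following property. Let $u\geq0$ satisfy
\begin{equation*}
    Lu\leq f\quad\text{in $B_4$},\qquad\inf_{B_1}u\leq1,\qquad\|f^+\|_{L^n(B_4)}\leq\delta.
\end{equation*}
Then every ball $B_\rho(z)\subset B_1$ contains a set $G$ with $|G|\geq\delta$ such that, for each $x\in G$, we have $u(x)\leq M$ and
\begin{equation}\label{eq-touch}
    u(x')\geq u(x)+\xi\cdot(x'-x)-M|x'-x|^2\quad\text{for all $x'\in B_4$},
\end{equation}
for some $\xi$ with $|\xi|\leq M$.
\end{lemma}

\begin{proof}
The function $v=\log(1+u)\geq0$ belongs to $W^{2,n}_{\mathrm{loc}}(B_4)$ and satisfies
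\begin{equation}\label{eq-log}
    Lv+aDv\cdot Dv\leq f^+.
\end{equation}
Let $\beta\geq1$ and $V=\overline B_{\rho/2}(z)$. Let $A$ be the set of points at which $v+\frac\beta2|\cdot-y|^2$ attains its minimum over $B_4$ for some $y\in V$. Comparing with a point of $\overline B_1$ where $u\leq1$, we see that the minimum is at most $1+2\beta$. Therefore it is attained, every minimum point satisfies $|x-y|\leq\sqrt6$, and $A$ is a compact subset of $B_4$.

The function $v$ is twice differentiable almost everywhere~\cite{CZ61}. Thus, at almost every $x\in A$, the vertex is $y=x+Dv(x)/\beta$ and $N\coloneqq I+D^2v/\beta\geq0$. The area formula gives
\begin{equation*}
    |V|\leq\int_A\det N\dx.
\end{equation*}
For $W^{2,n}$ functions this follows by smooth approximation; see the proof of \cite[Lemma~5.4]{KL26}. By \eqref{eq-log},
\begin{equation}\label{eq-trace}
    0\leq\tr(aN)\leq n\|a\|+f^+-\beta\,a(x-y)\cdot(x-y)\quad\text{a.e. on $A$}.
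\end{equation}
Put $w=\K(I,a)=\|a\|^n$. Since $\det a=1$, we obtain
\begin{equation*}
    \det N\leq\left(\frac{\tr(aN)}n\right)^n\leq2^n\left(w+(f^+)^n\right).
\end{equation*}
Lemma~\ref{lem-basic}(iii) now yields $|V|\leq C|A|^{1-1/q}+2^n\delta^n$. For small $\delta$, it follows that $|A|\geq c_\rho$, where $c_\rho=c(n,\Gamma,\rho)>0$ is independent of $\beta$.

The least eigenvalue of $a$ is at least $\|a\|^{1-n}$. Hence \eqref{eq-trace} and Young's inequality also give
\begin{equation*}
    \beta|x-y|^2\leq(n+1)w+(f^+)^n\quad\text{a.e. on $A$}.
\end{equation*}
So the points of $A$ with $|x-y|\geq\rho/2$ form a set of measure at most $C/(\beta\rho^2)$. We fix $\beta$ so that this is less than $c_\rho/2$, and we let $G$ consist of the other points of $A$. Then $G\subset B_\rho(z)$, and $|G|\geq\delta$ after decreasing $\delta$.

At $x\in G$, the function $1+u$ is touched from below in $B_4$ by $\exp(m-\frac\beta2|\cdot-y|^2)$ for some $m\leq1+2\beta$. This function and its first two derivatives are bounded in terms of $\beta$, which proves the remaining assertions.
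\end{proof}

\section{The Harnack inequality}\label{sec-harnack}
In this section we assume that $B_1$ is adapted. The estimates we prove then apply in the coordinates of every adapted ellipsoid, with the same constants.

Using \eqref{eq-balls}, we fix $r_0=r_0(n,\Gamma)\in(0,1)$ such that $E_r(x)\subset B_{1/2}(x)$ for $x\in\overline B_1$ and $r\leq r_0$. Then $4E_r(x)\subset B_3$. Given $\rho\in(0,1)$, a \emph{core} of an ellipsoid $E$ is a translate of $\rho D_E$ that is contained in $E\cap B_1$. In the coordinates of $E$, a core is a ball of radius $\rho$.

\begin{lemma}\label{lem-cover}
There exists $\rho=\rho(n,\Gamma)$ such that $E_r(x)$ has a core contained in $E_{r/2}(x)$ whenever $x\in B_1$ and $r\leq r_0$. Moreover, let $F\subset G\subset\overline B_1$ be closed sets and $\delta\in(0,1)$. Suppose that for every $x\in B_1$:
\begin{enumerate}[(a)]
    \item $E_{r_0}(x)$ meets $F$;
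    \item if $r\leq r_0$ and $E_r(x)$ meets $F$, then $|G\cap E^\circ|\geq\delta r^n$ for every core $E^\circ$ of $E_r(x)$.
\end{enumerate}
Then $|B_1\setminus G|\leq(1-c\delta)|B_1\setminus F|$.
\end{lemma}

\begin{proof}
Write $E_r(x)=x+D$. By \eqref{eq-shape}, there is $c_1\in(0,1)$ with $x+c_1D\subset E_{r/2}(x)$, and the Euclidean semiaxes of $D$ satisfy $s_n^2\leq Cs_1$. If $|x|\leq1/2$, then $x+\rho D$ is a suitable core for any $\rho\leq c_1$.

Otherwise, let $h=\max_{z\in\overline D}x\cdot z\geq s_1/2$, and choose $z_0\in\overline D$ with $x\cdot z_0=-h$. For $z\in\rho D$,
\begin{equation*}
    |x+2\rho z_0+z|^2\leq1-2\rho h+9\rho^2s_n^2\leq1-\rho s_1+C\rho^2s_1<1
\end{equation*}
if $\rho$ is small. If also $3\rho\leq c_1$, then $x+2\rho z_0+\rho D$ is a suitable core.

Now let $x\in B_1\setminus F$. By (a), \eqref{eq-balls} and the closedness of $F$, there is $r=2^{-j}r_0$ such that $E_r(x)$ meets $F$ and $E_{r/2}(x)$ does not. Then $E_r(x)$ has a core disjoint from $F$, and (b) gives
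\begin{equation*}
    |(G\setminus F)\cap E_r(x)|\geq\delta r^n.
\end{equation*}
Vitali's lemma, applied to these ellipsoids, yields $|G\setminus F|\geq c\delta|B_1\setminus F|$.
\end{proof}

From now on $\rho$ is the constant of Lemma~\ref{lem-cover}.

\begin{proposition}[Weak Harnack inequality]\label{prop-weak}
There exists $\varepsilon=\varepsilon(n,\Gamma)>0$ such that, if $u\geq0$ and $Lu\leq f$ in $B_4$, then for all $t>0$
\begin{equation*}
    |\{u>t\}\cap B_1|\leq C\left(\frac{\inf_{B_1}u+\|f^+\|_{L^n(B_4)}}{t}\right)^{\varepsilon}.
\end{equation*}
\end{proposition}

\begin{proof}
By \eqref{eq-balls}, each set $E_{r_0}(x)\cap B_1$ with $x\in B_1$ contains a ball of radius $\rho'=\rho'(n,\Gamma)$. Take $M$ and $\delta$ from Lemma~\ref{lem-measure} for the radius $\min\{\rho,\rho'\}$. By homogeneity, we may assume that $\inf_{B_1}u\leq1$ and $\|f^+\|_{L^n(B_4)}\leq\delta$. Set
\begin{equation*}
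    F_k=\{x\in\overline B_1:u(x)\leq M^k\},\qquad k\geq1.
\end{equation*}
Lemma~\ref{lem-measure} shows that $F_1$, and hence every $F_k$, satisfies condition (a) of Lemma~\ref{lem-cover}.

Suppose that $E=E_r(x)$ meets $F_k$, where $x\in B_1$ and $r\leq r_0$. We apply Lemma~\ref{lem-measure} to $u/M^k$ in the coordinates of $E$; by \eqref{eq-scaling}, the right-hand side is small enough. This gives condition (b) with $F=F_k$ and $G=F_{k+1}$. Therefore $|B_1\setminus F_k|\leq C(1-c\delta)^k$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-harnack} and Corollary~\ref{cor-intrinsic}]
(\emph{Step 1. Harnack inequality.}) We may assume that $\inf_{B_{1/2}}u\leq1$ and $\|f\|_{L^n(B_4)}\leq1$. Put $\kappa=2n/\varepsilon$, and let $x_0\in B_1$ maximize $(1-|x|)^\kappa u(x)$ over $\overline B_1$. Write $d=1-|x_0|$ and $H=u(x_0)$. It suffices to show that $d^\kappa H\leq C$.

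For $\theta\in(0,1/2)$, we have $u\leq(1+\eta)H$ in $B_{\theta d}(x_0)$, where $1+\eta=(1-\theta)^{-\kappa}$. By \eqref{eq-balls}, the ellipsoid $E=E_r(x_0)$ with $r=c(\theta d)^2$ satisfies $4E\subset B_{\theta d}(x_0)$. The function $(1+\eta)H-u$ is nonnegative in $4E$ and equals $\eta H$ at $x_0$. Proposition~\ref{prop-weak}, in the coordinates of $E$, gives
\begin{equation*}
    |\{u\leq H/2\}\cap E|\leq C(\eta+H^{-1})^\varepsilon|E|.
\end{equation*}
Fix $\theta$ small. If $H$ exceeds a suitable constant, the right-hand side is at most $|E|/2$. In that case Proposition~\ref{prop-weak}, applied to $u$, yields
\begin{equation*}
    cd^{2n}\leq\frac{|E|}2\leq|\{u>H/2\}\cap B_1|\leq CH^{-\varepsilon}.
\end{equation*}
In either case $d^\kappa H\leq C$. We used only that $B_1$ is adapted, so Corollary~\ref{cor-intrinsic} follows from Proposition~\ref{prop-geometry}(i) and \eqref{eq-scaling}.

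\medskip
(\emph{Step 2. H\"older estimate.}) Fix $x\in B_1$, and let $\omega(r)$ be the oscillation of $u$ in $4E_r(x)$ for $r\leq r_0$. By \eqref{eq-shape}, there is $\sigma=\sigma(n,\Gamma)\in(0,1)$ with $4E_{\sigma r}(x)\subset\frac12E_r(x)$. We apply Corollary~\ref{cor-intrinsic} to $u-\inf u$ and $\sup u-u$, the extrema being taken over $4E_r(x)$. This gives
\begin{equation*}
    \omega(\sigma r)\leq(1-c)\,\omega(r)+Cr\|f\|_{L^n(B_4)}.
\end{equation*}
By iteration, there is $\alpha=\alpha(n,\Gamma)>0$ such that
\begin{equation*}
    \omega(r)\leq Cr^{2\alpha}\left(\|u\|_{L^\infty(B_4)}+\|f\|_{L^n(B_4)}\right)\quad\text{for $r=\sigma^jr_0$, $j\geq0$}.
\end{equation*}
Since $B_{cr^2}(x)\subset E_r(x)$, the $C^{0,\alpha}$ estimate follows.
\end{proof}

\section{Hessian estimates}\label{sec-hessian}
Euclidean paraboloids are not suited to the iteration, because each step would lose the eccentricity of the ellipsoid involved. We iterate with an intrinsic notion of contact, and pass to Euclidean paraboloids only at the end.

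\begin{proof}[Proof of Theorem~\ref{thm-hessian}]
We may assume that $|u|\leq1$ and $\|f^+\|_{L^n(B_4)}\leq1$, and we extend $f$ by zero outside $B_4$. For an affine function $\ell$, a number $t\geq1$ and an adapted ellipsoid $E'$, consider the conditions
\begin{equation}\label{eq-contact}
    u\geq\ell-t\,r_{E'}^2\quad\text{in $E'\cap B_4$},\qquad\fint_{E'}(f^+)^n\dx\leq t^n.
\end{equation}
Let $F(t)$ be the set of $x\in\overline B_1$ for which there is an affine $\ell$ with $\ell(x)=u(x)$ such that \eqref{eq-contact} holds for every adapted $E'\ni x$. Taking $E'=E_{r_0}(x)$ and using \eqref{eq-balls}, we see that $|D\ell|\leq Ct$. Since ellipsoids are open, it follows that $F(t)$ is closed.

\medskip
(\emph{Step 1. Creation of contact points.}) Let $E=E_r(y)$ with $y\in B_1$ and $r\leq r_0$. Suppose that there are $x_0\in E$ and an affine $\ell_0$ such that $u(x_0)\leq\ell_0(x_0)+tr^2$, and such that $\ell_0$ satisfies \eqref{eq-contact} for all adapted $E'\ni x_0$ with $r_{E'}\geq r$. We claim that
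\begin{equation}\label{eq-claim}
    |F(M_1t)\cap E^\circ|\geq cr^n\quad\text{for every core $E^\circ$ of $E$},
\end{equation}
where $M_1=M_1(n,\Gamma)>1$.

By \eqref{eq-engulf}, $4E\subset E_{\Lambda r}(x_0)$. Hence $u-\ell_0+\Lambda^2tr^2\geq0$ in $4E$ and $\|f^+\|_{L^n(4E)}\leq Ctr$. In view of \eqref{eq-scaling}, if $C_1$ is large, then
\begin{equation*}
    \tilde u=\frac{u-\ell_0+\Lambda^2tr^2}{C_1tr^2}
\end{equation*}
satisfies the hypotheses of Lemma~\ref{lem-measure} in the coordinates of $E$. We obtain a set $G\subset E^\circ$ with $|G|\geq\delta r^n$. For each $x\in G$ we also obtain an affine $\ell$ with $\ell(x)=u(x)$ and
\begin{align}
    u(x')&\geq\ell(x')-Ctr^2|x'-x|_E^2&&\text{for $x'\in4E$},\label{eq-near}\\
    |\ell(x')-\ell_0(x')|&\leq Ctr^2(1+|x'-x|_E)&&\text{for $x'\in\R^n$}.\label{eq-far}
\end{align}
Here $|\cdot|_E$ is the norm with unit ball $D_E$.

By Lemma~\ref{lem-basic}(iii), the function
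\begin{equation*}
    g=\left(\K(Q_E,a)+(f^+/t)^n\right)\mathbf 1_{4E}
\end{equation*}
has integral at most $Cr^n$. By the weak type inequality, $\mathcal Mg\leq C$ on at least half of $G$. Let $x$ be such a point, and let $E'\ni x$ be adapted, with radius $r'$. Fix $\sigma=\sigma(n,\Gamma)$ so small that $r'\leq\sigma r$ implies $E'\subset4E$.

If $r'\leq\sigma r$, then $\fint_{E'}g\leq C$. This gives the second condition in \eqref{eq-contact}, with $Ct$ in place of $t$. By Lemma~\ref{lem-basic}(i), it also gives $\varkappa(Q_E,Q_{E'})\leq C$. Hence $|x'-x|_E\leq Cr'/r$ in $E'$, and \eqref{eq-near} gives the first condition.

If $r'>\sigma r$, then $E'\subset E_{\Lambda r'/\sigma}(x_0)$ by \eqref{eq-engulf}. Thus $u\geq\ell_0-Ct(r')^2$ in $E'\cap B_4$, and $\fint_{E'}(f^+)^n\leq Ct^n$. By \eqref{eq-shape}, with the roles of $E$ and $E'$ exchanged when $r'\geq r$, we have $|x'-x|_E\leq C(r'/r)^2$ in $E'$. So \eqref{eq-far} gives $|\ell-\ell_0|\leq Ct(r')^2$ in $E'$.

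In both cases \eqref{eq-contact} holds for $\ell$ with $M_1t$ in place of $t$. This proves \eqref{eq-claim}.

\medskip
(\emph{Step 2. Iteration.}) The hypothesis of Step 1 holds for $r=r_0$, $\ell_0=-1$ and a large constant $t=t_0$. Hence $F(t)$ meets every $E_{r_0}(y)$, $y\in B_1$, once $t\geq M_1t_0$. The hypothesis also holds whenever $E$ meets $F(t)$. Lemma~\ref{lem-cover} therefore gives
\begin{equation*}
    |B_1\setminus F(M_1t)|\leq(1-c)|B_1\setminus F(t)|\quad\text{for $t\geq M_1t_0$}.
\end{equation*}
Thus $|B_1\setminus F(t)|\leq Ct^{-\varepsilon_1}$ for all $t\geq1$, with some $\varepsilon_1=\varepsilon_1(n,\Gamma)\in(0,1)$.

\medskip
(\emph{Step 3. Euclidean paraboloids.}) Let $x\in F(t)\cap B_1$, and suppose that $\mathcal M(\K(I,a)\mathbf 1_{B_4})(x)\leq t$. For $r\leq r_0$, Lemma~\ref{lem-basic}(i) shows that the shape $Q$ of $E_r(x)$ satisfies $\varkappa(I,Q)\leq Ct$. So $E_r(x)\supset B_{cr/\sqrt t}(x)$, and \eqref{eq-contact} gives
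\begin{equation*}
    u(x')\geq\ell(x')-Ct^2|x'-x|^2\quad\text{for $|x'-x|<cr_0/\sqrt t$}.
\end{equation*}
The same inequality, with a larger $C$, holds in the rest of $B_4$, because $u-\ell\geq-Ct$ there. We conclude that
\begin{equation*}
    |\{x\in B_1:\underline{\Theta}_u(x;B_4)>Ct^2\}|\leq Ct^{-\varepsilon_1}+Ct^{-1}.
\end{equation*}
This is the first assertion, with $\varepsilon=\varepsilon_1/2$. The second follows by applying it to $u$ and $-u$, since $\|D^2u\|\leq\max\{\underline{\Theta}_u,\underline{\Theta}_{-u}\}$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cz}]
We take $\delta\leq1$ and use the adapted ellipsoids of the class $\A(2)$. Thus the geometric constants depend only on $n$. In this proof $C$ may also depend on $p$. Put $f=Lu$ and $g=|a^{1/2}D^2u\,a^{1/2}|$.

\medskip
(\emph{Step 1. Smallness of the oscillation.}) Let $E$ be an ellipsoid, let $S_E$ satisfy \eqref{eq-class} with $\Gamma=1+\delta$, and put $w=\K(S_E,a)$. For every ellipsoid $B$, \eqref{eq-algebra} gives
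\begin{equation*}
    |\log w-\log\K(S_E,S_B)|\leq(n-1)\log\K(S_B,a).
\end{equation*}
The right-hand side has mean at most $(n-1)\delta$ on $B$. So, in the coordinates of $E$, the function $\log w\geq0$ has BMO norm at most $C\delta$, and its mean on $E$ is at most $\delta$. By the John--Nirenberg inequality, for any $m<\infty$ and $\eta\in(0,1)$ we have
\begin{equation}\label{eq-small}
    \left(\fint_E(w-1)^m\dx\right)^{1/m}\leq\eta,
\end{equation}
provided that $\delta\leq\delta(n,m,\eta)$. In particular, $a\in L^p_{\mathrm{loc}}$ and $g\in L^p$ when $\delta$ is small.

\medskip
(\emph{Step 2. Mean oscillation of $g$.}) Fix $1<s_0<s<p$, and define $m$ by $1/m=1/s_0-1/s$. Let $\sigma>0$ be small, let $E'$ be adapted, and set $E=E_r(x_{E'})$ with $r=r_{E'}/\sigma$. Write $\|\cdot\|_s$ for the averaged $L^s$ norm on $E$. Define
\begin{equation*}
    b=S_E^{-1/2}aS_E^{-1/2},\qquad H=S_E^{1/2}D^2u\,S_E^{1/2},\qquad G=b^{1/2}Hb^{1/2}.
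\end{equation*}
Then $|G|=g$ and $\tr G=f$. The eigenvalues of $b$ lie in $[1/w,w]$, so $|H-G|\leq(w-1)g$. By \eqref{eq-small},
\begin{equation*}
    \|H-G\|_{s_0}\leq\eta\|g\|_s,\qquad\|H\|_{s_0}\leq2\|g\|_s,\qquad\|\tr H\|_{s_0}\leq\|f\|_s+C\eta\|g\|_s.
\end{equation*}

We pass to the variables $z=r^{-1}S_E^{-1/2}(x-x_E)$. Since $\varkappa(Q_E,S_E)\leq C$, in these variables $B_c\subset E\subset B_C$ and $E'\subset B_{C\sqrt\sigma}$, and $H$ is the Hessian of $r^{-2}u$. Write $r^{-2}u=v+h$, where $v$ is the Newtonian potential of $(\tr H)\mathbf 1_E$ and $h$ is harmonic in $E$. The estimates for the Laplacian give
\begin{equation*}
    \|D^2v\|_{s_0}\leq C\|\tr H\|_{s_0},\qquad\sup_{E'}|D^2h-D^2h(0)|\leq C\sqrt\sigma\,\|g\|_s.
\end{equation*}
Since $|E'|=\sigma^n|E|$, we arrive at
\begin{equation}\label{eq-sharp}
    \fint_{E'}\big|g-|D^2h(0)|\big|\leq C(\sqrt\sigma+\eta\sigma^{-n})\|g\|_s+C\sigma^{-n}\|f\|_s.
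\end{equation}

\medskip
(\emph{Step 3. Conclusion.}) Let $d(x,y)$ be the infimum of the radii of adapted ellipsoids containing $x$ and $y$. By \eqref{eq-engulf} and \eqref{eq-shape}, $d$ is a quasi-distance, and its ball of center $x$ and radius $r$ lies between $E_{r/2}(x)$ and $E_{\Lambda r}(x)$. So $(\R^n,d,\mathrm{d}x)$ is a space of homogeneous type of infinite measure. On such a space, the Fefferman--Stein inequality $\|g\|_{L^p}\leq C\|g^\#\|_{L^p}$ holds for $g\in L^p$; see \cite[Chapter~III]{ST89}. Here $g^\#$ is the sharp maximal function. By \eqref{eq-sharp},
\begin{equation*}
    g^\#\leq C(\sqrt\sigma+\eta\sigma^{-n})(\mathcal Mg^s)^{1/s}+C\sigma^{-n}(\mathcal M|f|^s)^{1/s}.
\end{equation*}
As $\mathcal M$ is bounded on $L^{p/s}$, we obtain
\begin{equation*}
    \|g\|_{L^p}\leq C(\sqrt\sigma+\eta\sigma^{-n})\|g\|_{L^p}+C\sigma^{-n}\|f\|_{L^p}.
\end{equation*}
Choosing first $\sigma$, then $\eta$, and finally $\delta$ small, we absorb the first term.
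\end{proof}

\section{Counterexamples}\label{sec-counterexample}
In this section we do not divide by the determinant, since this affects neither $\K$ nor the homogeneous equation.

\begin{proposition}\label{prop-exponent}
Let $n\geq2$ and $\theta\in(0,1)$. For $\epsilon\in(0,1/2)$, let $a_\epsilon=\diag(|x_1|+\epsilon,1,\dots,1)$. Then
\begin{equation*}
    \fint_{B_1}\K(I,a_\epsilon)^\theta\dx+\sup_E\inf_S\fint_E\K(S,a_\epsilon)^\theta\dx\leq C(n,\theta),
\end{equation*}
where the supremum is over all ellipsoids. Nevertheless, there are nonnegative $C^2$ solutions $u_\epsilon$ of $\tr(a_\epsilon D^2u_\epsilon)=0$ in $B_4$ with $u_\epsilon\to|x_1|$ uniformly as $\epsilon\to0$. Hence there is no uniform Harnack inequality.
\end{proposition}

\begin{proof}
Let $m=\sup_E|x_1|$ and $S=\diag(m+\epsilon,1,\dots,1)$. Then $\K(S,a_\epsilon)\leq m/|x_1|$ in $E$, and the $\theta$-th power of this function has bounded mean. The term with $B_1$ is estimated in the same way. Let $\phi_\epsilon''(s)=(|s|+\epsilon)^{-1}$ and $\phi_\epsilon(0)=\phi_\epsilon'(0)=0$, so that $\phi_\epsilon'(s)=\log(1+s/\epsilon)$ for $s\geq0$. The functions
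\begin{equation*}
    u_\epsilon=\frac{\phi_\epsilon(x_1)+8-x_2^2/2}{\log(1/\epsilon)}
\end{equation*}
have the required properties.
\end{proof}

The second example uses the classical fact that strong tangential diffusion acts as a radial drift. We confine this diffusion to a thin layer, where balls barely detect it, and we weaken the diffusion across the layer.

\begin{proposition}\label{prop-balls}
In $\R^5$ there are locally Lipschitz, positive definite coefficients $a_\epsilon$, a radius $r_1>0$ and a constant $C$, such that for all small $\epsilon>0$
\begin{equation*}
    \fint_{B_{r_1/4}}\K(I,a_\epsilon)\dx+\sup_{B}\inf_S\fint_B\K(S,a_\epsilon)\dx\leq C,
\end{equation*}
where the supremum is over all balls, and such that $\tr(a_\epsilon D^2u_\epsilon)=0$ has a classical solution in $B_{r_1}$ with
\begin{equation*}
    |u_\epsilon|\leq1\quad\text{and}\quad u_\epsilon(4\epsilon e_1)-u_\epsilon(4\epsilon e_3)\geq1.
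\end{equation*}
\end{proposition}

\begin{proof}
Write $x=(y,z,t)\in\R^2\times\R^2\times\R$, $r=|(y,z)|$ and $\varrho=(r^2+\epsilon^2)^{1/2}$. Define
\begin{equation*}
    P=\varrho^{-2}\diag(y^\perp\otimes y^\perp,\,z^\perp\otimes z^\perp),\qquad k=\left(\frac{\varrho}{|t|+\varrho^2}\right)^{1/10},\qquad a_\epsilon=\diag(I_4+kP,\,\varrho^2).
\end{equation*}
Then $0\leq P\leq I_4$ and $|DP|\leq C/\varrho$. All constants below are independent of $\epsilon$.

\medskip
(\emph{Step 1. The condition on balls.}) Let $B=B_\sigma(x_0)$, let $t_0$ be the last coordinate of $x_0$, and let $\varrho_0=\varrho(x_0)$.

If $\sigma\geq\varrho_0/2$, then $\varrho\leq3\sigma$ in $B$. With $S=\diag(I_4,9\sigma^2)$ we have
\begin{equation*}
    \K(S,a_\epsilon)\leq9(1+k)^5\frac{\sigma^2}{r^2}\leq C\left(1+\frac\sigma{|t|}\right)^{1/2}\frac{\sigma^2}{r^2},
\end{equation*}
and this has bounded mean on $B$. For $B=B_{r_1/4}$, the same estimate bounds the mean of $\K(I,a_\epsilon)$ in terms of $r_1$.

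If $\sigma<\varrho_0/2$, then $\varrho$ is comparable to $\varrho_0$ in $B$. Put
\begin{equation*}
    k_0=\left(\frac{\varrho_0}{|t_0|+\sigma+\varrho_0^2}\right)^{1/10},\qquad S=\diag(I_4+k_0P(x_0),\,\varrho_0^2).
\end{equation*}
In $B$ we have $ck_0\leq k\leq Ck_0(1+\sigma/|t|)^{1/10}$ and $k_0|P-P(x_0)|\leq C(\sigma/\varrho_0)^{9/10}\leq C$. Hence $cS\leq a_\epsilon\leq C(1+\sigma/|t|)^{1/10}S$. So $\K(S,a_\epsilon)\leq C(1+\sigma/|t|)^{2/5}$, which again has bounded mean.

\medskip
(\emph{Step 2. A barrier.}) On functions of $|y|$, $|z|$ and $t$, the operator $L=\tr(a_\epsilon D^2)$ acts as
\begin{equation*}
    L=\Delta_{y,z}+\frac br\,\partial_r+\varrho^2\partial_{tt},\qquad b=\frac{kr^2}{\varrho^2}.
\end{equation*}
Let $r_1=3200^{-10}$ and $U=B_{r_1}\cap\{r>\epsilon,\ |t|<r^2\}$. In $U$ we have $\varrho^2\leq2r^2$ and $b\geq\frac14r^{-1/10}\geq2$. Since $Lr^\beta=\beta(\beta+2+b)r^{\beta-2}$, it follows that
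\begin{equation*}
    L(t^2r^{-4})\leq4r^{-2},\qquad Lr^{-2}\leq0,\qquad Lr^{1/10}\geq\tfrac1{40}r^{-2}\qquad\text{in $U$}.
\end{equation*}
Therefore the function
\begin{equation*}
    \Phi=\frac{t^2}{r^4}+\frac{\epsilon^2}{r^2}+320\left(r_1^{1/10}-r^{1/10}\right)
\end{equation*}
is nonnegative in $U$ and satisfies $L\Phi\leq-4r^{-2}$ there. The function $\psi=(|y|^2-|z|^2)/r^2$ satisfies $|\psi|\leq1$ and $L\psi=-8\psi/r^2$.

Let $u_\epsilon$ solve $Lu_\epsilon=0$ in $B_{r_1}$, with continuous boundary values that lie in $[-1,1]$ and equal $\psi$ where $|t|\leq r^2$. Then $L(2\Phi\pm(u_\epsilon-\psi))\leq0$ in $U$. On $\partial U$, either $u_\epsilon=\psi$ or $\Phi\geq1$. The maximum principle gives $|u_\epsilon-\psi|\leq2\Phi$ in $U$. At $4\epsilon e_1$ and $4\epsilon e_3$ we have $2\Phi\leq1/8+1/5<1/2$, while $\psi$ equals $1$ and $-1$, respectively.
\end{proof}

\section{Examples and approximation}\label{sec-examples}
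If $a\in\A(\Gamma)$ and $K^{-1}a\leq\tilde a\leq Ka$, then $\tilde a\in\A(K^{2n-2}\Gamma)$. Thus Theorems~\ref{thm-harnack} and~\ref{thm-hessian} apply to all measurable coefficients comparable to those below.

\begin{proposition}\label{prop-polynomial}
Let $P_1,\dots,P_N$ be nonconstant polynomials on $\R^n$, and let $\gamma_{ik}\geq0$ satisfy
\begin{equation*}
    0<\theta\coloneqq\sum_{i=1}^n\sum_{k=1}^N\gamma_{ik}\deg P_k<1.
\end{equation*}
Set $w_i=\prod_k|P_k|^{\gamma_{ik}}$. Then $\diag(w_1,\dots,w_n)\in\A(\Gamma)$, where $\Gamma$ depends only on $n$ and $\theta$, and $\Gamma\to1$ as $\theta\to0$.
\end{proposition}

\begin{proof}
Let $E$ be an ellipsoid and $m_k=\sup_E|P_k|$. The Remez inequality of Brudnyi--Ganzburg~\cite{BG73} states that
\begin{equation*}
    |\{x\in E:|P_k(x)|\leq s^{\deg P_k}m_k\}|\leq4ns|E|\quad\text{for $s>0$}.
\end{equation*}
Hence the mean of $(m_k/|P_k|)^{\theta/\deg P_k}$ over $E$ is at most
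\begin{equation*}
    \Gamma\coloneqq1+\int_1^\infty\min\{1,4n\tau^{-1/\theta}\}\,\mathrm{d}\tau.
\end{equation*}
Let $S$ be the diagonal matrix with entries $\prod_km_k^{\gamma_{ik}}$. Then
\begin{equation*}
    \K(S,\diag(w_1,\dots,w_n))\leq\prod_{i,k}\left(\frac{m_k}{|P_k|}\right)^{\gamma_{ik}}\quad\text{in $E$},
\end{equation*}
and H\"older's inequality with the exponents $\theta/(\gamma_{ik}\deg P_k)$ completes the proof.
\end{proof}

\begin{remark}[Grushin-type operators]
For $(y,z)\in\R^{n_1}\times\R^{n_2}$, take $P_1=|y|^2$. Up to a scalar factor, Proposition~\ref{prop-polynomial} covers $|y|^\gamma\Delta_y+\Delta_z$ whenever $-1/n_2<\gamma<1/n_1$. This interval contains the range $|\gamma|<n_1/(n(n-1))$ of \cite[Proposition~6.1]{KL26}. Proposition~\ref{prop-exponent} shows that the condition $\theta<1$ cannot be relaxed.
\end{remark}

Even in the uniformly elliptic case, an equation with measurable coefficients need not have strong solutions with given boundary values. The last proposition shows that our estimates also apply to the solutions obtained by smoothing the coefficients.

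\begin{proposition}\label{prop-approximation}
Let $a\in\A(\Gamma)$ be normalized, and let $a_j=a*\eta_j$, where $\eta_j$ is a standard mollifier supported in $B_{1/j}$. Then $a_j\in\A(C(n)\Gamma)$. For $\varphi\in C(\partial B_4)$, the classical solutions of
\begin{equation*}
    \tr(a_jD^2u_j)=0\quad\text{in $B_4$},\qquad u_j=\varphi\quad\text{on $\partial B_4$}
\end{equation*}
have a subsequence that converges uniformly on $\overline B_4$. The limit is locally H\"older continuous in $B_4$, and it satisfies the estimates of Theorem~\ref{thm-harnack} and the first estimate of Theorem~\ref{thm-hessian}, with $f=0$.
\end{proposition}

\begin{proof}
Since $\det^{1/n}$ is concave, $\det a_j\geq1$. Hence, for $\det S=1$, Jensen's inequality gives
\begin{equation*}
    \K(S,a_j)\leq\|S^{-1/2}a_jS^{-1/2}\|^n\leq\eta_j*\K(S,a).
\end{equation*}
Let $E$ have semiaxes $s_i$, and let $E^*$ have the same center and axes, with semiaxes $2\max\{s_i,1/j\}$. The function $|E|^{-1}\mathbf 1_E*\eta_j$ vanishes outside $E^*$ and is at most $C(n)/|E^*|$. Taking $S=S_{E^*}$, we obtain $a_j\in\A(C(n)\Gamma)$. Taking $S=I$ and using Lemma~\ref{lem-basic}(iii), we see that $a_j/(\det a_j)^{1/n}$ is normalized, with a constant independent of $j$.

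The proof of Theorem~\ref{thm-harnack} applies at every point of $B_4$, so the functions $u_j$ are locally equi-H\"older. Given $x_0\in\partial B_4$ and $\tau>0$, the affine functions $\varphi(x_0)\pm\left(\tau+C_\tau(16-x\cdot x_0)\right)$ are barriers for all $j$. Hence $\{u_j\}$ is equicontinuous on $\overline B_4$. The estimates of Theorem~\ref{thm-harnack} pass to a uniform limit $u$. So does that of Theorem~\ref{thm-hessian}, because $\underline{\Theta}_u\leq\liminf_j\underline{\Theta}_{u_j}$ in $B_1$.
\end{proof}

We make no claim that the limit is independent of the subsequence.

\begin{thebibliography}{99}

\bibitem{AS14}
S.~N. Armstrong and C.~K. Smart.
\newblock Regularity and stochastic homogenization of fully nonlinear equations without uniform ellipticity.
\newblock {\em Ann. Probab.}, 42(6):2558--2594, 2014.

\bibitem{BDGP22}
A.~Kh. Balci, L.~Diening, R.~Giova, and A.~Passarelli di Napoli.
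\newblock Elliptic equations with degenerate weights.
\newblock {\em SIAM J. Math. Anal.}, 54, 2022. arXiv:2003.10380.

\bibitem{BS21}
P.~Bella and M.~Sch\"affner.
\newblock Local boundedness and {H}arnack inequality for solutions of linear nonuniformly elliptic equations.
\newblock {\em Comm. Pure Appl. Math.}, 74(3):453--477, 2021.

\bibitem{Bow26}
D.~Bowman.
\newblock Harnack inequality for non-uniformly elliptic equations in non-divergence form.
\newblock arXiv:2604.13303, 2026.

\bibitem{BLW21}
M.~Bownik, B.~Li, and T.~Weissblat.
\newblock A characterization of spaces of homogeneous type induced by continuous ellipsoid covers of $\R^n$.
\newblock arXiv:2102.04602, 2021.

\bibitem{BG73}
Yu.~A. Brudnyi and M.~I. Ganzburg.
\newblock A certain extremal problem for polynomials in $n$ variables.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 37:344--355, 1973.

\bibitem{Cab97}
X.~Cabr\'e.
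\newblock Nondivergent elliptic equations on manifolds with nonnegative curvature.
\newblock {\em Comm. Pure Appl. Math.}, 50(7):623--665, 1997.

\bibitem{Caf89}
L.~A. Caffarelli.
\newblock Interior a priori estimates for solutions of fully nonlinear equations.
\newblock {\em Ann. of Math. (2)}, 130(1):189--213, 1989.

\bibitem{CC95}
L.~A. Caffarelli and X.~Cabr\'e.
\newblock {\em Fully nonlinear elliptic equations}.
\newblock American Mathematical Society, Providence, RI, 1995.

\bibitem{CG97}
L.~A. Caffarelli and C.~E. Guti\'errez.
\newblock Properties of the solutions of the linearized {M}onge--{A}mp\`ere equation.
\newblock {\em Amer. J. Math.}, 119(2):423--465, 1997.

\bibitem{CZ61}
A.-P. Calder\'on and A.~Zygmund.
\newblock Local properties of solutions of elliptic partial differential equations.
\newblock {\em Studia Math.}, 20:171--225, 1961.

\bibitem{CFL91}
F.~Chiarenza, M.~Frasca, and P.~Longo.
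\newblock Interior $W^{2,p}$ estimates for nondivergence elliptic equations with discontinuous coefficients.
\newblock {\em Ricerche Mat.}, 40(1):149--168, 1991.

\bibitem{CFP24}
S.~Cho, J.~Fang, and T.~Phan.
\newblock Harnack inequality for singular or degenerate parabolic equations in non-divergence form.
\newblock arXiv:2409.09437, 2024.

\bibitem{CF74}
R.~R. Coifman and C.~Fefferman.
\newblock Weighted norm inequalities for maximal functions and singular integrals.
\newblock {\em Studia Math.}, 51:241--250, 1974.

\bibitem{DGL08}
G.~Di~Fazio, C.~E. Guti\'errez, and E.~Lanconelli.
\newblock Covering theorems, inequalities on metric spaces and applications to {PDE}'s.
\newblock {\em Math. Ann.}, 341(2):255--291, 2008.

\bibitem{FKS82}
E.~B. Fabes, C.~E. Kenig, and R.~P. Serapioni.
\newblock The local regularity of solutions of degenerate elliptic equations.
\newblock {\em Comm. Partial Differential Equations}, 7(1):77--116, 1982.

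\bibitem{GT01}
D.~Gilbarg and N.~S. Trudinger.
\newblock {\em Elliptic partial differential equations of second order}.
\newblock Springer-Verlag, Berlin, 2001.

\bibitem{GT06}
C.~E. Guti\'errez and F.~Tournier.
\newblock $W^{2,p}$-estimates for the linearized {M}onge--{A}mp\`ere equation.
\newblock {\em Trans. Amer. Math. Soc.}, 358(11):4843--4872, 2006.

\bibitem{KL26}
J.~Kim and S.-C. Lee.
\newblock Logarithmic {H}essian estimates for non-uniformly elliptic equations in non-divergence form.
\newblock arXiv:2610.09494, 2026.

\bibitem{Kry07}
N.~V. Krylov.
\newblock Parabolic and elliptic equations with {VMO} coefficients.
\newblock {\em Comm. Partial Differential Equations}, 32:453--475, 2007.

\bibitem{KS80}
N.~V. Krylov and M.~V. Safonov.
\newblock A property of the solutions of parabolic equations with measurable coefficients.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 44(1):161--175, 1980.

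\bibitem{Lin86}
F.-H. Lin.
\newblock Second derivative $L^p$-estimates for elliptic equations of nondivergent type.
\newblock {\em Proc. Amer. Math. Soc.}, 96(3):447--451, 1986.

\bibitem{Mal18}
D.~Maldonado.
\newblock On certain degenerate and singular elliptic {PDE}s {I}: {N}ondivergence form operators with unbounded drifts and applications to subelliptic equations.
\newblock {\em J. Differential Equations}, 264(2):624--678, 2018.

\bibitem{Mon14}
A.~Montanari.
\newblock Harnack inequality for a subelliptic {PDE} in nondivergence form.
\newblock {\em Nonlinear Anal.}, 109:285--300, 2014.

\bibitem{Sav07}
O.~Savin.
\newblock Small perturbation solutions for elliptic equations.
\newblock {\em Comm. Partial Differential Equations}, 32:557--578, 2007.

\bibitem{ST89}
J.-O. Str\"omberg and A.~Torchinsky.
\newblock {\em Weighted {H}ardy spaces}, volume 1381 of {\em Lecture Notes in Mathematics}.
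\newblock Springer-Verlag, Berlin, 1989.

\bibitem{Tru71}
N.~S. Trudinger.
\newblock On the regularity of generalized solutions of linear, non-uniformly elliptic equations.
\newblock {\em Arch. Rational Mech. Anal.}, 42:50--62, 1971.

\end{thebibliography}

\end{document}
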